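\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\Large\bf Tangent horoballs and the volumes of}\\[2pt]
{\Large\bf cusped complex hyperbolic manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give an elementary proof of Hwang's lower bound for the volume per
cusp of a complex hyperbolic manifold, with a larger constant in every
dimension. It combines Adams's count of tangencies between cusps with
one application of the triangle inequality. No compactification is used,
and nothing is assumed about the parabolic elements.
\end{abstract}

\bigskip
{\bf MSC Number:} 32Q45

\section{Introduction}

The number of cusps of a complex hyperbolic manifold is at most a
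constant times its volume, where the constant depends only on the
dimension. Explicit constants were found by Hersonsky and Paulin [9] and
by Parker [15], and were much improved by Hwang. Put
$$P(\ell):=\frac{(n\ell+n+\ell)!}{n!\,(n\ell+\ell)!}.$$

\medskip
{\bf Theorem 1 [10, Theorem 2]} {\it Suppose that $X$ is a complete
complex hyperbolic manifold of dimension $n\geq 2$, with holomorphic
sectional curvature $-1$, finite volume and $k\geq 1$ cusps. Then
$$\frac{\Vol(X)}{k}\geq
\frac{(4\pi)^n}{n!\,(P(4)-P(2))}\left(1-\frac{n+1}{P(4)-P(2)}\right).$$}

\medskip
Hwang's proof counts cusp forms. It rests on toroidal compactification,
Hirzebruch--Mumford proportionality, Kawamata--Viehweg vanishing and the
Gauss--Bonnet formula for non-compact manifolds. G.~Di Cerbo and
L.~F.~Di Cerbo [4], [5] used the compactification to improve the bound
for $n=2,3$, assuming that all parabolic elements are unipotent. Bakker
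and Tsimerman [3] obtained $\Vol(X)/k\geq 2^n/n$ from an ampleness
theorem, assuming that the compactification has no orbifold points. For
manifolds with one cusp there is also an improvement by Kim and Kim
[12], as reported in [2].

\medskip
The purpose of this note is to prove Theorem 1 by a direct packing
argument, which gives the following stronger statement. We write
$\omega_m$ for the volume of the unit ball in $\mathbb R^m$.

\medskip
{\bf Theorem 2} {\it Under the hypotheses of Theorem 1,
$$\frac{\Vol(X)}{k}\geq\frac{\omega_{2n-1}}{n}
=\frac{(4\pi)^n}{n!\cdot\pi n\binom{2n}{n}}.$$}

\medskip
For $n=2$ and $n=3$ this gives $2.09\ldots$ and $1.75\ldots$, where
Theorem 1 gives $1.19\ldots$ and $0.40\ldots$. Under their additional
hypotheses, the bounds of [5] for $n=2$ and of [3] for $n\geq3$ remain
better than ours.

\medskip
To prove Theorem 2, we choose disjoint cusp neighborhoods with at least
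$k$ points of tangency. On each side of each such point we find a region
of volume $\omega_{2n-1}/(2n)$, and these $2k$ regions do not overlap.
The only result about lattices that we quote is the qualitative
description of cusps in Proposition 2, on which the compactifications
are also built. Disjoint cusp neighborhoods were already used in [9] and
[15]. The main loss in Parker's estimate comes from bounding the index
of the translation subgroup in the stabilizer of a cusp (see the
introduction of [3]). That subgroup plays no role here.

\medskip
The idea of enlarging the cusps until they touch, and of counting each
tangency twice, is taken from the work of Adams [1] on real hyperbolic
3-manifolds; see Kellerhals [11] for horoball packings in higher real
dimensions. The description of horoballs by null vectors follows
Epstein and Penner [7]. The function $|h|+\re h$ which defines our
regions is the square of a norm on the Heisenberg group considered by
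Lee and Naor [14], whose unit ball is known to be a Euclidean ball [13].
What we add is the observation that this norm carries Adams's argument
over to complex hyperbolic space, with a constant good enough for
Theorem 1.

\section{Results on horoballs and cusps}

This section fixes coordinates and collects the standard facts used in
the proof.

\medskip
Give $\mathbb C\times\mathbb C^{n-1}\times\mathbb C$ the Hermitian form
of signature $(1,n)$
$$\ip{(w,z,t)}{(w',z',t')}
=w\overline{t'}+t\overline{w'}-2\,z\cdot\overline{z'}.$$
Complex hyperbolic space $\mathbf H$ is the set of lines on which the
form is positive. Each such line contains exactly one vector
$$x=x(z,v,u):=(u+|z|^2+iv,\ z,\ 1),\qquad
z\in\mathbb C^{n-1},\ v\in\mathbb R,\ u>0,$$
and $\ip xx=2u$. The metric of holomorphic sectional curvature $-1$ is
$$u^{-2}\left(du^2+(dv-2\im(\bar z\cdot dz))^2+4u\,|dz|^2\right)$$
(cf.\ [3, Section 2]). Its volume element is therefore
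\begin{equation}\label{vol}
4^{n-1}u^{-n-1}\,du\,d\mu(z,v),
\end{equation}
where $\mu$ is Lebesgue measure on
$\mathbb C^{n-1}\times\mathbb R=\mathbb R^{2n-1}$.

A {\it null vector} is a vector $p\neq0$ with $\ip pp=0$. By Witt's
theorem, $U(1,n)$ acts transitively on null vectors. Each of them is a
multiple of $e:=(1,0,0)$ or of some $q(a,b):=(|a|^2+ib,\ a,\ 1)$ with
$(a,b)\in\mathbb C^{n-1}\times\mathbb R$. We have
\begin{equation}\label{prod}
\ip{x(z,v,u)}{q(a,b)}=u+|z-a|^2+i\,(v-b-2\im(z\cdot\bar a)).
\end{equation}
The {\it horoball} of a null vector $p$ is
$$B(p):=\{[x]\in\mathbf H:\ \ip xx>2\,|\ip xp|^2\}.$$
It determines $p$ up to a scalar of modulus one. For instance,
$B(e)=\{u>1\}$. We call $B(p)$ and $B(q)$ {\it tangent} if
$|\ip pq|=1$. A {\it packing} is a family of horoballs any two of which
are equal or disjoint.

\medskip
{\bf Proposition 1} {\it The horoballs $B(p)$ and $B(q)$ are disjoint if
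and only if $|\ip pq|\geq1$. If they are tangent, their closures in
$\mathbf H$ have exactly one common point.}

\medskip
{\it Proof of Proposition 1}. We may assume $p=e$. If $q$ is a multiple
of $e$, the horoballs meet and $\ip pq=0$. Otherwise we may take
$q=c\,q(a,b)$ with $c=|\ip pq|>0$. The modulus of (\ref{prod}) is at
least $u$, with equality exactly when $(z,v)=(a,b)$. So $B(q)$ contains
the points $(a,b,u)$ with $u<c^{-2}$, and on its closure
$u\leq c^{-2}$, with equality only at $(a,b,c^{-2})$. Both assertions
follow. $\Box$

\medskip
Write $X=\mathbf H/\Gamma$, where $\Gamma\subset PU(1,n)$ is a lattice
acting freely. For $\gamma\in\Gamma$, the vector $\gamma p$ is defined
up to a scalar of modulus one, and $\gamma B(p)=B(\gamma p)$. The cusps
of $X$ have the following classical description.

\medskip
{\bf Proposition 2 [8], [6]} {\it There are null vectors
$p_1,\ldots,p_k$, one for each cusp, spanning pairwise
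$\Gamma$-inequivalent lines, such that

{\rm (a)} the horoballs $B(\gamma p_i)$, for $\gamma\in\Gamma$ and
$1\leq i\leq k$, form a packing;

{\rm (b)} the stabilizer of $B(p_i)$ in $\Gamma$ acts cocompactly on the
boundary of $B(p_i)$ in $\mathbf H$.}

\medskip
Take coordinates with $p_i=e$. By (a), an element of $\Gamma$ which
fixes the line of $e$ preserves $B(e)$, so it has a lift to $U(1,n)$
fixing $e$. This lift permutes the vectors $q(a,b)$. Since
$x(a,b,u)=q(a,b)+ue$, it acts on every level set of $u$ by the same
transformation of $(a,b)$. In particular, $\Gamma$ itself does not fix
the line of $p_i$, because otherwise (\ref{vol}) would give
$\Vol(X)=\infty$.

\section{Proof of Theorems 1 and 2}

The first lemma produces tangencies, and the second converts each
tangency into volume.

\medskip
{\bf Lemma 1} {\it There is a $\Gamma$-invariant packing which contains
$k$ unordered pairs of tangent horoballs, no two of these pairs being
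equivalent under $\Gamma$.}

\medskip
{\it Proof of Lemma 1}. Let $m_{ij}$ be the infimum of
$|\ip{p_i}{\gamma p_j}|$ over those $\gamma\in\Gamma$ for which
$\gamma p_j$ is not proportional to $p_i$. Such $\gamma$ exist, also
when $i=j$, by the preceding paragraph. By (a) and Proposition 1,
$m_{ij}\geq1$.

The infimum is attained. To see this, let $p_i=e$ and write a minimizing
sequence of vectors $\gamma p_j$ as $q_\nu=c_\nu\,q(a_\nu,b_\nu)$, with
$c_\nu>0$ and $c_\nu\to m_{ij}$. By (b), we may apply elements of the
stabilizer of $B(e)$ to make $(a_\nu,b_\nu)$ bounded. After passing to a
subsequence, $q_\nu$ converges to a null vector, so
$\ip{q_\nu}{q_{\nu+1}}\to0$. Then Proposition 1 and (a) give
$B(q_\nu)=B(q_{\nu+1})$ for large $\nu$. Hence $c_\nu$ is eventually
constant.

Now choose $\lambda_1,\ldots,\lambda_k>0$, in this order, so that
$$\min_{j\leq i}\ \lambda_i\lambda_jm_{ij}=1\qquad(1\leq i\leq k).$$
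This is possible because the left side increases continuously from $0$
to $\infty$ with $\lambda_i$. Consider the horoballs
$B(\lambda_i\gamma p_i)$. Two of them with non-proportional vectors are
disjoint by Proposition 1. Two with proportional vectors have the same
index $i$, and are equal by (a). So they form a packing. For each $i$,
the horoball $B(\lambda_ip_i)$ is tangent to some
$B(\lambda_j\gamma p_j)$ with $j\leq i$. The resulting $k$ pairs are
inequivalent, since $\Gamma$ preserves the larger of the two indices of
a pair. $\Box$

\medskip
{\bf Lemma 2} {\it To each ordered pair $(B,C)$ of tangent horoballs one
can assign, $PU(1,n)$-equivariantly, an open set $R(B,C)\subset B$ of
volume $\omega_{2n-1}/(2n)$, in such a way that distinct ordered pairs
from one packing receive disjoint sets.}

\medskip
{\it Proof of Lemma 2}. Write $B=B(p)$ and $C=B(q)$ with $\ip pq=1$.
Represent each point of $\mathbf H$ by the vector $x$ with $\ip xp=1$,
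and set
$$h:=\ip xq-\tfrac12\ip xx,\qquad
R(B,C):=\{[x]\in B:\ |h|+\re h<\tfrac12\}.$$
Multiplying $p$ and $q$ by a common scalar of modulus one does not
change $h$. So $R(B,C)$ is well defined and equivariant, and we may
assume $p=e$ and $q=q(a,b)$. By (\ref{prod}),
$$h=|z-a|^2+i\,(v-b-2\im(z\cdot\bar a)).$$

Squaring shows that $|h|<\frac12-\re h$ is equivalent to
$|z-a|^2+(\im h)^2<\frac14$. The map $(z,v)\mapsto(z-a,\im h)$ preserves
$\mu$, so (\ref{vol}) gives
$$\Vol(R(B,C))=\frac{\omega_{2n-1}}{2^{2n-1}}
\int_1^\infty\frac{4^{n-1}\,du}{u^{n+1}}=\frac{\omega_{2n-1}}{2n}.$$

Suppose that $(B,C)$ and $(B',C')$ come from one packing and that
$R(B,C)$ and $R(B',C')$ share a point $(z,v,u)$. Then $B'$ meets $B$, so
$B'=B$, and $C'=B(q')$ for some $q'=q(a',b')$. Let $h$ and $h'$ be the
values at this point of the functions attached to the two pairs.
Expanding, we find
$$\ip q{q'}=|a|^2+ib+|a'|^2-ib'-2\,a\cdot\overline{a'}
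=\bar h+h'-2\,(a-z)\cdot\overline{(a'-z)}.$$
Since $2|a-z|\,|a'-z|\leq|a-z|^2+|a'-z|^2=\re h+\re h'$, it follows that
$$|\ip q{q'}|\leq(|h|+\re h)+(|h'|+\re h')<1.$$
By Proposition 1, $C$ meets $C'$, and so $C=C'$. $\Box$

\medskip
{\it Proof of Theorem 2}. Order each of the $k$ pairs of Lemma 1 in both
ways, obtaining ordered pairs $\tau_1,\ldots,\tau_{2k}$. Suppose that
$\gamma\tau_r=\tau_s$ with $\gamma\in\Gamma$. By Lemma 1, $\tau_r$ and
$\tau_s$ come from the same unordered pair. Thus $\gamma$ preserves this
pair and fixes its unique point of tangency. As $\Gamma$ acts freely,
$\gamma=1$ and $r=s$.

By Lemma 2, the sets $\gamma R(\tau_r)=R(\gamma\tau_r)$, for
$\gamma\in\Gamma$ and $1\leq r\leq2k$, are therefore pairwise disjoint.
So the disjoint union of $R(\tau_1),\ldots,R(\tau_{2k})$ injects into
$X$, and
$$\Vol(X)\geq2k\cdot\frac{\omega_{2n-1}}{2n}.$$
The second form of the bound comes from
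$\omega_{2n-1}=4^n\pi^{n-1}n!/(2n)!$. $\Box$

\medskip
{\it Proof of Theorem 1}. For $n\geq2$,
$$\binom{3n+2}{n-1}\Big/\binom{2n}{n-1}
=\prod_{j=n+2}^{2n}\frac{j+n+2}{j}\geq2,$$
because the first factor is $2$ and the others exceed $1$. By Pascal's
rule,
\begin{align*}
P(4)-P(2)&=\binom{5n+4}{n}-\binom{3n+2}{n}
=\sum_{j=3n+2}^{5n+3}\binom{j}{n-1}\\
&\geq(2n+2)\cdot2\binom{2n}{n-1}=4n\binom{2n}{n}>\pi n\binom{2n}{n}.
\end{align*}
Hence Theorem 2 gives
$$\frac{\Vol(X)}{k}>\frac{(4\pi)^n}{n!\,(P(4)-P(2))},$$
and this exceeds the bound of Theorem 1. $\Box$

\bigskip
{\bf References}

\medskip
[1] C. Adams, Volumes of $N$-cusped hyperbolic 3-manifolds, {\it J.
London Math. Soc.} (2) {\bf 38} (1988), 555--565

[2] I. Adeboye and G. Wei, On volumes of complex hyperbolic orbifolds,
arXiv:1205.2011

[3] B. Bakker and J. Tsimerman, The Kodaira dimension of complex
hyperbolic manifolds with cusps, {\it Compositio Math.} {\bf 154}
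(2018), 549--564; arXiv:1503.05654

[4] G. Di Cerbo and L. F. Di Cerbo, Effective results for complex
hyperbolic manifolds, {\it J. London Math. Soc.} (2) {\bf 91} (2015),
89--104

[5] G. Di Cerbo and L. F. Di Cerbo, A sharp cusp count for complex
hyperbolic surfaces and related results, arXiv:1312.5368

[6] P. Eberlein, Lattices in spaces of nonpositive curvature, {\it
Annals of Math.} {\bf 111} (1980), 435--476

[7] D. B. A. Epstein and R. C. Penner, Euclidean decompositions of
noncompact hyperbolic manifolds, {\it J. Differential Geom.} {\bf 27}
(1988), 67--80

[8] H. Garland and M. S. Raghunathan, Fundamental domains for lattices
in ($\mathbb R$-)rank 1 semisimple Lie groups, {\it Annals of Math.}
{\bf 92} (1970), 279--326

[9] S. Hersonsky and F. Paulin, On the volumes of complex hyperbolic
manifolds, {\it Duke Math. J.} {\bf 84} (1996), 719--737

[10] J.-M. Hwang, On the volumes of complex hyperbolic manifolds with
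cusps, {\it Internat. J. Math.} {\bf 15} (2004), 567--572;
arXiv:math/0407310

[11] R. Kellerhals, Volumes of cusped hyperbolic manifolds, {\it
Topology} {\bf 37} (1998), 719--734

[12] I. Kim and J. Kim, On the volumes of canonical cusps of complex
hyperbolic manifolds, {\it J. Korean Math. Soc.} {\bf 46} (2009),
513--521

[13] E. Le Donne and S. Rigot, Besicovitch covering property for
homogeneous distances on the Heisenberg groups, arXiv:1406.1484

[14] J. R. Lee and A. Naor, $L_p$ metrics on the Heisenberg group and
the Goemans--Linial conjecture, {\it Proc. 47th IEEE Symposium on
Foundations of Computer Science} (2006), 99--108

[15] J. R. Parker, On the volumes of cusped, complex hyperbolic
manifolds and orbifolds, {\it Duke Math. J.} {\bf 94} (1998), 433--464

\end{document}
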